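\documentclass{article}
\usepackage[british]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\Ql}{\overline{\mathbf{Q}}_\ell}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
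\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}

\title{A Short Proof of the Microlocal Characterisation of\\ Character Sheaves on Reductive Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou showed that, in sufficiently large positive characteristic, the character sheaves on a reductive Lie algebra are exactly the quasi-admissible irreducible equivariant perverse sheaves whose singular support is nilpotent. We give a short proof, under the same bound on the characteristic, which applies to all equivariant complexes. It treats parabolic restriction as a hyperbolic localisation, and needs neither cuspidal sheaves, nor parabolic induction, nor characteristic cycles.
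\end{abstract}

\section{Introduction}

A character sheaf on a reductive Lie algebra is the Fourier transform of an irreducible equivariant perverse sheaf supported on the closure of one adjoint orbit. These sheaves go back to Lusztig (\cite{Lus87}). For D-modules over $\mathbf{C}$, Mirkovi\'c described them in terms of their singular support (\cite[6.3]{Mir}), in analogy with the theorem of \cite{MV} for groups. In positive characteristic, Psaromiligkos proved that character sheaves on groups have nilpotent singular support (\cite{Psa}), and Zhou established the full analogue of Mirkovi\'c's theorem:

\begin{theorem}[{\cite[1.2]{Zho}}]\label{thm_intro}
Let $\g$ be the Lie algebra of a connected reductive group $G$ over an algebraically closed field whose characteristic $p>0$ satisfies the bound in the Conventions. For an irreducible $G$-equivariant perverse $\Ql$-sheaf $\CF$ on $\g$, the following are equivalent:\\
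1) $\CF$ is a character sheaf;\\
2) $\CF$ is quasi-admissible and its singular support is nilpotent.
\end{theorem}

The definitions are in \S\ref{sec_classes}. For modular coefficients, see \cite[\S7]{San}.

The proofs in \cite{Mir} and \cite{Zho} of 2) $\Rightarrow$ 1) exhibit $\CF$ as a constituent of a sheaf induced from a cuspidal one. In \cite{Zho} this calls for the geometry of the Lusztig strata and their conormal bundles, Saito's theorem on properly transversal pullback, and a microlocal criterion for cuspidality, which rests on the compatibility of characteristic cycles with the Fourier transform proved in \cite{ZhoF}. The implication 1) $\Rightarrow$ 2) is there deduced from the same criterion and the theorem that character sheaves are admissible, which in turn uses the t-exactness of parabolic restriction and the Decomposition Theorem.

We give a proof that uses none of these. It does not use irreducibility or perversity either, and so yields a statement about arbitrary equivariant complexes (Theorem \ref{thm_main}). The criterion for cuspidality comes out as a corollary (Corollary \ref{cor_cusp}).

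Here is the argument for 2) $\Rightarrow$ 1). Write $\CF$ as the Fourier transform of $\CK$. We show, by induction on the parabolic subgroup $P$, that the parabolic restriction $\Res^G_P\CK$ lives on finitely many orbits; the case $P=G$ is the theorem. Let $\fz$ be the centre of the Levi subalgebra of $\fp$. By induction, finiteness can fail only in the direction of $\fz$. So we need $\Res^G_P\CF$ to be built from Artin--Schreier sheaves along each coset of $\fz$. On a dense open subset of each coset, this is what quasi-admissibility says. To cross the boundary of that subset, observe that non-zero elements of $\fz$ are not nilpotent, so that $\CF$ is locally acyclic over $\fz$. Braden's theorem transfers to $\Res^G_P\CF$ the consequence of local acyclicity that we need.

Several ingredients are borrowed. The material of \S\ref{sec_prelim} is standard, and our proof of 1) $\Rightarrow$ 2) is Mirkovi\'c's (\cite[1.5, 3.5, 5.6, 6.2]{Mir}), transposed to $\ell$-adic sheaves. That nilpotent singular support should force local constancy along a Cartan direction is the idea behind \cite{MV}. Braden's theorem is applied to parabolic restriction in \cite{BY}, and its compatibility with nearby cycles and local acyclicity is known from \cite{Ric} and \cite[IV.6]{FS}. What is new here is the proof of 2) $\Rightarrow$ 1) assembled from these ideas.

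\S\ref{sec_prelim} recalls parabolic restriction and the definitions. \S\ref{sec_trans} contains three lemmas on transversality over $\fz$. The theorem is proved in \S\ref{sec_main}.

\subsection*{Conventions}

Varieties are over an algebraically closed field $k$ of characteristic $p>0$, and $\ell\neq p$ is a prime. We write $D(X)=D^b_c(X,\Ql)$, and $D_H(X)$ for the $H$-equivariant category. Their objects are called sheaves. Functors are derived, Tate twists are omitted, and $\CH^m$ refers to the standard t-structure. Irreducible constituents are those of the perverse cohomology sheaves. A sheaf is \emph{supported on} a subset, closed or not, if its stalks vanish at all closed points outside it.

Fix a maximal torus $T$ of the connected reductive group $G$. Lie algebras are denoted by gothic letters, $\CN_L$ is the nilpotent cone of $\fl$, and $x=x_s+x_n$ is the Jordan decomposition. Roots are also viewed as linear forms on $\ft$. The bound on $p$ is that of \cite{Zho}: $p$ is odd and, for every Levi subgroup $L\supseteq T$, it is prime to the coefficients of the highest roots of $L$, to the index of the root lattice $Q(L)$ in the weight lattice, and to the order of the torsion subgroup of $X(T)/Q(L)$. We use the following consequences (\cite[2.5, 2.6]{Let}, \cite[\S2]{Jan}), where $L$ is any Levi subgroup, $G$ included.
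\begin{itemize}
\item[(H1)] $\g$ carries a non-degenerate invariant symmetric bilinear form. We fix one, and use it to identify $\g$ with its dual.
\item[(H2)] For $x\in\fl$ semisimple, $Z_L(x)^\circ$ is a Levi subgroup. If $T\subseteq L$ and $x\in\ft$, its roots are the roots of $L$ that vanish at $x$.
\item[(H3)] The open subset $Z_r(\fl)=\{a\in Z(\fl)\mid Z_G(a)^\circ=L\}$ of the centre $Z(\fl)$ is non-empty.
\item[(H4)] $\CN_L$ consists of finitely many $L$-orbits.
\end{itemize}
For $L\supseteq T$, put $\fz=Z(\fl)$ and $\fl'=[\fl,\fl]$. Then $\fz$ is the common kernel in $\ft$ of the roots of $L$. As the Cartan matrix of $L$ is invertible in $k$, we have $\fl=\fz\oplus\fl'$, and we identify $\fl$ with $\fz\times\fl'$. The sum is orthogonal, the form is non-degenerate on both summands, $L$ acts trivially on $\fz$, and $\CN_L\subseteq\fl'$. Let $\rho:\g\to\fz$ be the orthogonal projection.

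Fix a non-trivial character of $\mathbf{F}_p$. For a vector $s$, let $\CL_s$ be the pullback of the Artin--Schreier sheaf along $\langle s,-\rangle$. The Fourier transform is denoted by $F$. We use its formal properties from \cite[1.2]{Lau}. It is a perverse t-exact equivalence with square $(-1)^*$. It commutes with external products, with base change, and with proper pushforward along the base. Up to shift, it turns $f_!$, for $f$ linear, into pullback along the transpose of $f$, and it turns the skyscraper at $s$ into $\CL_s$.

For the singular support $SS$ we use only the following facts (\cite[\S\S1--2]{Bei}; see \cite{Bar} for $\ell$-adic coefficients). Here $X$ and $Y$ are smooth.
\begin{itemize}
\item[(S1)] $SS$ is local on $X$, takes direct sums to unions, and is unchanged by twisting with a local system of rank one. For $f:Y\to X$ smooth, $SS(f^*\CM)$ consists of pullbacks of covectors in $SS(\CM)$.
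\item[(S2)] If $Y$ is proper and $q:Y\times X\to X$ is the projection, each covector in $SS(q_*\CM)$ is the $X$-component of a covector in $SS(\CM)$.
\item[(S3)] If no non-zero covector on $Y$ pulls back along $f:X\to Y$ to one in $SS(\CM)$, then $f$ is universally locally acyclic relative to $\CM$. This is part of the definition of $SS$.
\end{itemize}
A sheaf $\CF$ on $\g$ has \emph{nilpotent singular support} if $SS(\CF)\subseteq\g\times\CN_G$.

\section{Definitions and preliminary results}\label{sec_prelim}

Throughout this section and the next, $P=L\ltimes U$ is a parabolic subgroup with $T\subseteq L$. We fix a cocharacter $\lambda$ of the centre of $L$ whose weights on $\fu$ are positive.

\subsection{Parabolic restriction}

\begin{definition}[parabolic restriction]
Let $\iota:\fp\to\g$ be the inclusion and $\pi:\fp\to\fl$ the projection. The \underline{parabolic restriction} is $\Res^G_P=\pi_!\iota^*:D(\g)\to D(\fl)$. It lifts to a functor $D_G(\g)\to D_L(\fl)$.
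\end{definition}

\begin{lemma}[{cf. \cite[4.2, 4.3]{Mir}}]\label{lem_res}
Let $\CF\in D_G(\g)$.\\
1) $F(\Res^G_P\CF)\cong\Res^G_P(F\CF)$, up to shift.\\
2) Let $\fl^\circ$ be the open set of those $x\in\fl$ for which $\ad(x)$, or equivalently $\ad(x_s)$, is invertible on $\fu$. Then $(\Res^G_P\CF)|_{\fl^\circ}\cong\CF|_{\fl^\circ}[-2\dim U]$.
\end{lemma}

\begin{proof}
1) Since $\fp^\perp=\fu$, the transposes of $\iota$ and $\pi$ are $\iota':\g\to\g/\fu$ and $\pi':\fl=\fp/\fu\to\g/\fu$. So $F$ turns $\pi_!\iota^*$ into $\pi'^*\iota'_!$, which equals $\pi_!\iota^*$ by base change.

2) Consider $U\times\fl^\circ\to\fl^\circ+\fu$, $(u,x)\mapsto\Ad(u)x$, a $U$-equivariant map over $\fl^\circ$. Its differential at $(1,x)$ is $(v,y)\mapsto[v,x]+y$, so it is \'etale. The orbit $\Ad(U)x$ is therefore open in $x+\fu$. It is also closed, because $U$ is unipotent, so it equals $x+\fu$. The stabiliser of $x$ in $U$ is finite and normalised by $\lambda(\Gm)$, hence centralised by it, hence trivial. Thus the map is an isomorphism. By equivariance it pulls $\CF$ back to $\Ql\boxtimes\CF|_{\fl^\circ}$, and $R\Gamma_c(U,\Ql)=\Ql[-2\dim U]$.
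\end{proof}

\subsection{Orbit-finite and quasi-admissible sheaves}\label{sec_classes}

\begin{definition}[orbit-finite, orbital and character sheaves]
A sheaf in $D_L(\fl)$ is \underline{orbit-finite} if it is supported on finitely many $L$-orbits. An irreducible $G$-equivariant perverse sheaf on $\g$ is \underline{orbital} if its support is the closure of one orbit, and is a \underline{character sheaf} if its Fourier transform is orbital.
\end{definition}

Embed $G$ in some $\mathbf{GL}_n$ so that $T$ is diagonal, and let $\chi(x)$ be the characteristic polynomial of $x\in\g$.

\begin{lemma}\label{lem_finite}
1) A sheaf in $D_L(\fl)$ is orbit-finite exactly when $\chi$ takes finitely many values on its support. In particular, an irreducible $G$-equivariant perverse sheaf is orbital exactly when it is orbit-finite.\\
2) $\chi(x+v)=\chi(x)$ for $x\in\fl$ and $v\in\fu$. In particular, $\Res^G_P$ preserves orbit-finiteness.
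\end{lemma}

\begin{proof}
1) Any $x\in\fl$ is $L$-conjugate to an element with $x_s\in\ft$. Given $\chi(x)$, there are finitely many choices for the diagonal matrix $x_s$, and then, by (H2) and (H4), finitely many $Z_L(x_s)^\circ$-orbits for $x_n$. So each fibre of $\chi|_\fl$ is a closed, finite union of orbits. For the second assertion, note that an irreducible closed set made of finitely many orbits is the closure of one of them.

2) $\chi$ is constant on $\Ad(\lambda(t))(x+v)$, which tends to $x$ as $t\to0$.
\end{proof}

The next definition is that of \cite{Mir,Zho}, except that we allow any equivariant complex.

\begin{definition}[quasi-admissible sheaves]
A sheaf $\CF\in D_G(\g)$ is \underline{quasi-admissible} if the following holds for every Levi subgroup $M$ and every $M$-orbit $\CO\subseteq\CN_M$. Each irreducible constituent of the restriction of $\CF$ to $Z_r(\fm)+\CO\cong Z_r(\fm)\times\CO$ is a shift of $\CL_s\boxtimes\CE$, for some $s\in Z(\fm)$ and some $M$-equivariant local system $\CE$ on $\CO$.
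\end{definition}

\section{Transversality over the centre}\label{sec_trans}

Let $j:V\to\fz$ be a dense open subset, with closed complement $i:\fz-V\to\fz$, and put $\CJ=j_*\Ql$. For a variety $X$ over $\fz$, we keep the symbols $i$, $j$, $\CJ$ for their pullbacks to $X$. We view $\g$ and its subspaces as varieties over $\fz$ through $\rho$.

\begin{definition}[transversal sheaves]
A sheaf $\CM\in D(X)$ is \underline{transversal} if $i^!(\CM\otimes\CJ)=0$ for every $V$. Equivalently, the natural map $\CM\otimes\CJ\to j_*j^*\CM$ is an isomorphism for every $V$.\footnote{In the language of \cite[8.5]{Sai}, each $i$ is $\CM$-transversal.}
\end{definition}

We quote two general results.
\begin{itemize}
\item[(I)] (Illusie, \cite[Appendice, 2.10]{Del}; for $\ell$-adic coefficients see \cite[1.6]{Bar}.) If $X\to\fz$ is universally locally acyclic relative to $\CM$, then $\CM$ is transversal.\footnote{Let $x\in X$ lie over $a\in\fz$. Local acyclicity makes the direct image of $\CM$ along the map of strict localisations $X_{(x)}\to\fz_{(a)}$ constant with value $\CM_x$. So the stalk of $j_*j^*\CM$ at $x$ is $\CM_x\otimes\CJ_a$.}
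\item[(B)] (Braden, \cite[Theorem 1 and (1)]{Bra}; see also \cite{Ric}.) Let $\bar\iota:\bar\fp\to\g$ and $\bar\pi:\bar\fp\to\fl$ be the maps for the opposite parabolic. If $\CM\in D(\g)$ is equivariant for $\Gm$ acting through $\lambda$, then $\pi_!\iota^*\CM\cong\bar\pi_*\bar\iota^{\,!}\CM$.
\end{itemize}

The first lemma is the only place where the hypothesis on the singular support is used.

\begin{lemma}\label{lem_braden}
If $\CF\in D_G(\g)$ has nilpotent singular support, then $\Res^G_P\CF$ is transversal.
\end{lemma}

\begin{proof}
The covectors pulled back along $\rho:\g\to\fz$ are the elements of $\fz\subseteq\g$, and $\fz\cap\CN_G=\{0\}$. So $\CF$ is transversal by (S3) and (I). The map $\rho$ is $\lambda$-invariant, so (B) applies to $\CF\otimes\CJ$. All four maps in (B) are maps over $\fz$. The projection formula, (B), and base change give in turn
\[
i^!\big((\pi_!\iota^*\CF)\otimes\CJ\big)\cong i^!\pi_!\iota^*(\CF\otimes\CJ)\cong i^!\bar\pi_*\bar\iota^{\,!}(\CF\otimes\CJ)\cong\bar\pi_*\bar\iota^{\,!}i^!(\CF\otimes\CJ)=0.\qedhere
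\]
\end{proof}

For $\CM\in D(\fz\times\fl')$ and $y\in\fl'$, write $\CM^y=\CM|_{\fz\times\{y\}}\in D(\fz)$.

\begin{lemma}\label{lem_slice}
Let $\CG\in D_L(\fl)$ be supported on $\fz\times\Omega$, where $\Omega\subseteq\fl'$ is a finite union of $L$-orbits. If $F\CG$ is transversal, then so is $(F\CG)^y$ for every $y\in\fl'$.
\end{lemma}

\begin{proof}
Let $\mathcal{P}\subseteq D(\fz\times\fl')$ be the triangulated subcategory generated by external products. It is stable under $F$ and under $-\otimes\CJ$.

We claim that $\CG\in\mathcal{P}$. By excision and truncation, it suffices to treat the extension by zero of an equivariant sheaf in degree $0$ on $\fz\times\CO$, where $\CO=L/H$ is an orbit. Such a sheaf amounts to a sheaf on $\fz$ with an action of the finite group $\pi_0(H)$. Its isotypic decomposition writes it as a sum of external products, which proves the claim.

For $\CM\in\mathcal{P}$, the base change map $(i^!\CM)|_{(\fz-V)\times\{y\}}\to i^!(\CM^y)$ is an isomorphism, since this holds for external products by the K\"unneth formula. Apply this to $\CM=F\CG\otimes\CJ$.
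\end{proof}

\begin{remark}
Transversality does not pass to slices in general. The constant sheaf on the diagonal of $\mathbf{A}^1\times\mathbf{A}^1$ is transversal over the first factor, but its slices are skyscrapers.
\end{remark}

Let $S\subseteq\fz$ be finite. We say that a sheaf on an open subset of $\fz$ is \emph{of type $S$} if it lies in the triangulated subcategory generated by the restrictions of the $\CL_s$, $s\in S$. A sheaf of type $S$ on all of $\fz$ is the Fourier transform of a sheaf supported on $S$.

\begin{lemma}\label{lem_extend}
Let $\CM\in D(\fz)$ be transversal. If $\CM|_V$ is of type $S$ for some dense open $V$, then $\CM$ is of type $S$.
\end{lemma}

\begin{proof}
The cohomology sheaves of $j^*\CM$ are lisse, and their irreducible subquotients are among the $j^*\CL_s$, $s\in S$. We use induction on the sum of their ranks.

Suppose $\CM\neq0$, and let $m$ be least with $\CH^m(\CM)\neq0$. As $\fz$ is smooth, $\CJ$ lies in degrees $\geq0$ and $\CH^0(\CJ)=\Ql$. Hence
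\[
\CH^m(\CM)=\CH^m(\CM\otimes\CJ)\cong\CH^m(j_*j^*\CM)=\CH^0\big(j_*\CH^m(j^*\CM)\big).
\]
So $\CH^m(j^*\CM)\neq0$; in particular the sum of the ranks is positive. Choose an injection $j^*\CL_s\to\CH^m(j^*\CM)$ with $s\in S$. Applying $\CH^0j_*$ gives an injection $\CL_s\to\CH^m(\CM)$, and thus a morphism $\CL_s[-m]\to\CM$. Its cone is transversal, because the lisse sheaf $\CL_s$ is. On $V$ the cone is of type $S$, and the sum of its ranks is smaller by one. By induction the cone is of type $S$, and therefore so is $\CM$.
\end{proof}

\section{The microlocal characterisation}\label{sec_main}

\begin{theorem}\label{thm_main}
Let $\CK\in D_G(\g)$ and $\CF=F\CK$. Then $\CK$ is orbit-finite if and only if $\CF$ is quasi-admissible and has nilpotent singular support.
\end{theorem}

This contains Theorem \ref{thm_intro}. Indeed, $F\CF\cong(-1)^*\CK$, so by Lemma \ref{lem_finite}.1 an irreducible perverse $\CF$ is a character sheaf exactly when $\CK$ is orbit-finite.

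\begin{proof}[Proof of the ``if'' direction]
We prove that $\Res^G_P\CK$ is orbit-finite for each of the finitely many parabolic subgroups $P=L\ltimes U$ with $T\subseteq L$. The case $P=G$ is the assertion. We argue by induction on $\dim P$. Put $\CG=\Res^G_P\CK$ and $\CR=F\CG$. Up to shift, $\CR\cong\Res^G_P\CF$ by Lemma \ref{lem_res}.1.

\medskip
\underline{Claim 1}: $\CG$ is supported on $\fz\times\Omega$, for a finite union $\Omega$ of $L$-orbits in $\fl'$.

\smallskip
Let $\CG_x\neq0$. After $L$-conjugation we may assume $x_s\in\ft$. Put $M=Z_L(x_s)^\circ$, so that $x\in\fm$. If $M=L$, then $x\in\fz+\CN_L$. Otherwise, choose a parabolic subgroup $P_1=M\ltimes U_1$ of $L$. Then $P_1U\subsetneq P$ is a parabolic subgroup of $G$ with Levi factor $M$, and $\ad(x_s)$ is invertible on $\fu_1$. Lemma \ref{lem_res}.2, applied to the group $L$, gives
\[
(\Res^G_{P_1U}\CK)_x=R\Gamma_c(x+\fu_1+\fu,\CK)=R\Gamma_c(x+\fu_1,\CG)\cong\CG_x[-2\dim U_1]\neq0.
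\]
By the induction hypothesis, such points $x$ lie in finitely many $L$-orbits. Together with (H4), this proves the claim.

\medskip
\underline{Claim 2}: there is a finite set $S\subseteq\fz$ such that, for every $y\in\fl'$, the sheaf $\CR^y$ is of type $S$ on some dense open subset of $\fz$.

\smallskip
There are finitely many pairs $(M,\CO)$ consisting of a Levi subgroup with $T\subseteq M\subseteq L$ and an orbit $\CO\subseteq\CN_M$. For each pair, quasi-admissibility writes $\CF|_{Z_r(\fm)+\CO}$ as a successive extension of finitely many shifts of sheaves $\CL_s\boxtimes\CE$. Let $S$ consist of the projections $\rho(s)$ of all the $s$ that occur.

Since $L$ acts trivially on $\fz$, the isomorphism class of $\CR^y$ depends only on the $L$-orbit of $y$. So we may assume $y_s\in\ft$. Put $M=Z_L(y_s)^\circ$, let $\CO$ be the $M$-orbit of $y_n$, and set
\[
V=\{a\in\fz\mid\alpha(a+y_s)\neq0\text{ for all roots }\alpha\text{ in }\fu\}.
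\]
By (H3) no root in $\fu$ vanishes identically on $\fz$, so $V$ is open and dense. For $a\in V$ we have $a+y\in\fl^\circ$. Also $Z_G(a+y_s)^\circ=M$ by (H2), so $a+y_s\in Z_r(\fm)$. By Lemma \ref{lem_res}.2, $\CR^y|_V$ is therefore a shift of the pullback of $\CF$ along
\[
V\to Z_r(\fm)\times\CO,\qquad a\mapsto(a+y_s,\,y_n).
\]
The pullback of $\CL_s\boxtimes\CE$ along this map is a sum of copies of $\CL_{\rho(s)}|_V$. This proves the claim.

\medskip
Now $\CR$ is transversal by Lemma \ref{lem_braden}. By Claim 1 and Lemma \ref{lem_slice}, so is every $\CR^y$. By Claim 2 and Lemma \ref{lem_extend}, every $\CR^y$ is then of type $S$ on the whole of $\fz$.

Let $\CG'$ be the partial Fourier transform of $\CG$ along $\fl'$. Then $\CR^y=F(\CG'^{\,y})$, so $\CG'^{\,y}$ is supported on $S$ for every $y$. In other words, $\CG'$ vanishes on $\{a\}\times\fl'$ for $a\notin S$. Inverting the transform along $\fl'$, we find that $\CG$ does too. Thus $\CG$ is supported on $S\times\Omega$, a finite union of $L$-orbits.
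\end{proof}

\begin{proof}[Proof of the ``only if'' direction]
Let $\CK$ be orbit-finite.

\medskip
\emph{Quasi-admissibility.} Let $L$ be a Levi subgroup, which we may assume contains $T$, and choose $P=L\ltimes U$. By Lemma \ref{lem_finite}.2, $\Res^G_P\CK$ is orbit-finite, so it is supported on finitely many cosets $\{s\}\times\fl'$. Taking Fourier transforms, we get a finite sum
\begin{equation}\label{eq_split}
\Res^G_P\CF\cong\bigoplus_s\CL_s\boxtimes\CM_s,\qquad\CM_s\in D_L(\fl').
\end{equation}
For an orbit $\CO\subseteq\CN_L$ we have $Z_r(\fl)+\CO\subseteq\fl^\circ$. By Lemma \ref{lem_res}.2, $\CF|_{Z_r(\fl)+\CO}$ is a shift of $\bigoplus_s\CL_s\boxtimes\CM_s|_\CO$. By equivariance, $\CM_s|_\CO$ is a successive extension of shifts of irreducible equivariant local systems $\CE$. Each $\CL_s\boxtimes\CE$ is an irreducible local system, so the constituents have the required form.

\medskip
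\emph{Singular support.} Let $B\supseteq T$ be a Borel subgroup, $\fb=\ft\oplus\fn$, and let $\CK_\fb$ be the extension by zero of $\CK|_\fb$ to $\g$. By Lemma \ref{lem_finite}, $\CK_\fb$ is supported on finitely many cosets $s+\fn$ with $s\in\ft$. So $F\CK_\fb$ is a finite sum of sheaves of the form $\CL_s\otimes\CM$, with $\CM$ pulled back from $\g/\fn^\perp=\g/\fb$. As $\fb^\perp=\fn$, (S1) gives
\begin{equation}\label{eq_borel}
SS(F\CK_\fb)\subseteq\g\times\fn.
\end{equation}

Let $\CB=G/B$, let $q:\CB\times\g\to\g$ be the projection, and let $\mu$ be its restriction to $\tilde\g=\{(gB,x)\mid x\in\Ad(g)\fb\}$. The map $\mu$ is a proper, surjective, generically finite map of smooth varieties. The trace map therefore exhibits $\Ql$ as a direct summand of $\mu_*\Ql$. Let $\tilde\CK$ be the extension by zero of $\mu^*\CK$ to $\CB\times\g$. Then $\CK$ is a summand of $\CK\otimes\mu_*\Ql=q_*\tilde\CK$. Hence $\CF$ is a summand of $q_*F\tilde\CK$, where now $F$ is the Fourier transform over $\CB$. By (S2), it suffices to show that every covector in $SS(F\tilde\CK)$ has nilpotent $\g$-component.

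This is local on $\CB$. Choose a section $\sigma:W\to G$ over an open $W\subseteq\CB$, and define a smooth map $\varphi:W\times\g\to\g$ by $\varphi(w,x)=\Ad(\sigma(w))^{-1}x$. Over $W$, equivariance gives $\tilde\CK\cong\varphi^*\CK_\fb$. Since $\varphi$ is an isometry on each fibre, $F\tilde\CK\cong\varphi^*F\CK_\fb$. By (S1) and \eqref{eq_borel}, the $\g$-components in question lie in $\Ad(\sigma(w))\fn\subseteq\CN_G$.
\end{proof}

We finish by recovering the criterion for cuspidality in \cite[4.1]{Zho}, which is an input to the proof given there.

\begin{corollary}\label{cor_cusp}
Let $G$ be semisimple and let $\CF\in D_G(\g)$ be supported on $\CN_G$. The following are equivalent:\\
1) $\CF$ has nilpotent singular support;\\
2) $\Res^G_P\CF=0$ for all proper parabolic subgroups $P$;\\
3) $F\CF$ is supported on $\CN_G$.
\end{corollary}

\begin{proof}
We have $Z(\g)=0$, and $\CF$ vanishes on $Z_r(\fl)+\CO$ when $L\neq G$. So $\CF$ is quasi-admissible.

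1) $\Rightarrow$ 2). By Theorem \ref{thm_main}, \eqref{eq_split} holds. So the support of $\Res^G_P\CF$ is stable under translation by $\fz$, which is non-zero for $P\neq G$. By Lemma \ref{lem_finite}.2 this support lies in $\CN_L\subseteq\fl'$, so it is empty.

2) $\Rightarrow$ 3). By Lemma \ref{lem_res}.1, $F\CF$ also satisfies 2). By Lemma \ref{lem_res}.2, it vanishes at $x$ unless $Z_G(x_s)^\circ=G$, that is, unless $x_s=0$.

3) $\Rightarrow$ 1). This follows from (H4) and Theorem \ref{thm_main}.
\end{proof}

\end{document}
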